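\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathfrak X}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Ginibre product process: an elementary proof]
{An elementary proof that the Ginibre product process is determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a random matrix whose squared singular values form a polynomial ensemble be multiplied repeatedly by independent complex Ginibre matrices. Strahov proved that the squared singular values of all the partial products form a determinantal point process, and he found its kernel. We give a short self-contained proof of this theorem. It needs no integration over the unitary group, no matrix Jacobian, and no joint density of the process, and it does not invoke the Eynard--Mehta theorem. One multiplication acts on Schur polynomials by a matrix which is both triangular and symmetric, hence diagonal. The correlation functions are then read off from a finite bordered determinant.
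\end{abstract}
\maketitle

\section{Introduction}
Products of complex Ginibre matrices are among the few matrix products whose singular values can be described exactly at finite size. For a fixed number of factors the determinantal structure was found by Akemann, Kieburg, and Wei \cite{AKW}, and by Akemann, Ipsen, and Kieburg \cite{AIK}. Kuijlaars and Stivigny \cite{KS} explained it by showing that a Ginibre factor maps polynomial ensembles to polynomial ensembles. Strahov \cite[Thm. 2.1]{Strahov} then regarded the number of factors as time, and proved that the whole evolution is determinantal. Related processes were studied by Akemann and Strahov \cite{AS}, and by Borodin, Gorin, and Strahov \cite{BGS}.

The proof in \cite{Strahov} has three parts. First, the joint density of the process is assembled from the transition law of \cite[Lemma 2.2]{KS}, which rests on the Jacobian of the singular value decomposition and on the Harish-Chandra--Itzykson--Zuber integral. Second, the Eynard--Mehta theorem \cite{EM} is applied to this density. Third, the resulting convolutions are evaluated case by case, and the kernel is conjugated into its final form. The fixed-time results have also been obtained from the spherical transform, see Kieburg and K\"osters \cite{KK}. For truncated unitary factors, \cite{BGS} replaces the second part by a limit of Schur processes.

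Our purpose is to show that Strahov's theorem follows from much less. Two observations suffice.
\begin{itemize}
\item In the Schur basis, averaging over one Ginibre factor is triangular, by the Gram--Schmidt procedure. It is also symmetric, because two independent Gaussian matrices can be interchanged. So it is diagonal, and its eigenvalues show that it acts like $n$ copies of an operator in one variable.
\item The $l$-point correlation function is, up to a constant, one determinant of order $n+l$. The kernel is its Schur complement.
\end{itemize}
We quote only textbook facts: the basic properties of Schur polynomials recalled in Section \ref{SectionStep}, the Andr\'eief identity, and uniqueness and inversion for Laplace and Mellin transforms. The kernel appears directly in its final form.

Both observations have predecessors. Proposition \ref{PropSchur} is a classical property of the complex Wishart law, usually derived from representation theory, see James \cite{James}. Our proof of it follows the elementary approach to zonal polynomials of Saw \cite{Saw} and Takemura \cite{Takemura}, where both the triangularity and the Gaussian generating function occur. Combining triangularity with self-adjointness is also familiar from Macdonald \cite[Ch. VI]{Macdonald}. Proposition \ref{PropStep} is equivalent to the transition law of \cite{KS}, and a route to product processes through symmetric functions is sketched in \cite{BGS}.

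The ratio of determinants in Proposition \ref{PropFunctional}, and the expansion of its entries into chains, are taken from the proof of the Eynard--Mehta theorem by Tracy and Widom \cite[Sec. II]{TW}; see also Johansson \cite[Sec. 2.3]{Johansson}. These authors continue with Fredholm determinants. Borodin and Rains \cite{BR} treat finite state spaces by inverting a block matrix indexed by the whole space. Recently Yang \cite[App. A.2]{Yang} avoided operator determinants by starting from finite sets and matching Leibniz expansions. Here this stage is a single count of permutations, Proposition \ref{PropBorder}, which works directly in the continuum. The contribution of this note is the short proof that results from this selection and arrangement of ideas. The theorem itself is Strahov's.

Section \ref{SectionResult} contains the statement. Section \ref{SectionStep} treats one multiplication, and Section \ref{SectionProof} completes the proof.

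\section{Main result}\label{SectionResult}
\subsection{The Ginibre product process}
Fix integers $n,m\geq1$ and $\nu_1,\ldots,\nu_m\geq0$, and put $N_0=n$, $N_k=n+\nu_k$. Let $G_1,\ldots,G_m$ be independent random matrices, where $G_k$ has size $N_k\times N_{k-1}$. Suppose that $G_2,\ldots,G_m$ are complex Ginibre matrices, that is, their entries are independent with density $\pi^{-1}e^{-|z|^2}$. Write $x^k=(x_1^k,\ldots,x_n^k)$ for the squared singular values of $X(k)=G_k\cdots G_1$.

About $G_1$ we assume only that $x^1$ is a polynomial ensemble: its density on $\R_{>0}^n$ is
\begin{equation}\label{Initial}
\const\cdot\triangle(x)\det\left[w_i(x_j)\right]_{i,j=1}^n,\qquad w_i(t)=f_i(t)t^{\nu_1}e^{-t},
\end{equation}
where $\triangle(x)=\det[x_j^{i-1}]_{i,j=1}^n$. The weights satisfy\footnote{This says that the integrals in (\ref{MatrixA}) converge absolutely, so it is implicit in \cite{Strahov}. It also follows from the integrability of (\ref{Initial}). Let $C(v)$, $v=(x_2,\ldots,x_n)$, be the vector of cofactors of the first column of $[w_i(x_j)]$. By Fubini's theorem, $\prod_{j\geq2}(x_j-t)\sum_iC_i(v)w_i(t)$ is integrable in $t$ for almost all $v$. The vectors $C(v)$ span $\C^n$ whichever null set of $v$ is discarded, since a vector annihilated by almost all of them vanishes by Cramer's rule. Hence $t^{n-1}w_i(t)$ is integrable near $\infty$. Taking all $x_j\neq t_0$ shows that $w_i$ is integrable near any given $t_0\geq0$.}
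\begin{equation}\label{Integrable}
\int_0^\infty|w_i(t)|(1+t)^{n-1}dt<\infty.
\end{equation}

The points $(k,x_j^k)$ form the \textit{Ginibre product process with polynomial ensemble initial conditions}. It lives on $\X=\{1,\ldots,m\}\times\R_{>0}$, which carries the product $dz$ of the counting and Lebesgue measures. Its correlation functions are the symmetric functions $\varrho_l$ on $\X^l$ such that
\begin{equation}\label{Correlation}
\E\prod_{k=1}^m\prod_{j=1}^n\left(1+g(k,x_j^k)\right)
=1+\sum_{l\geq1}\frac{1}{l!}\int_{\X^l}\varrho_l(z_1,\ldots,z_l)\prod_{\alpha=1}^lg(z_\alpha)\,dz_\alpha
\end{equation}
for every bounded Borel function $g$, with equality degree by degree in $g$. By polarization, this is the usual definition of $\varrho_l$ as the density of the $l$th factorial moment measure.

\subsection{The correlation kernel}
We need the Meijer $G$-function
\begin{equation}\label{Meijer}
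G^{q,0}_{0,q}\left(\begin{array}{c}-\\ b_1,\ldots,b_q\end{array}\biggl|\,t\right)
=\frac{1}{2\pi i}\int_{1-i\infty}^{1+i\infty}\prod_{k=1}^q\Gamma(b_k+u)\,t^{-u}du,\qquad b_k\geq0.
\end{equation}
For $r,s\in\{1,\ldots,m\}$ and $i,j\in\{1,\ldots,n\}$ define
\begin{align}
\phi_{r,s}(x,y)&=\frac1x\,G^{s-r,0}_{0,s-r}\left(\begin{array}{c}-\\ \nu_{r+1},\ldots,\nu_s\end{array}\biggl|\,\frac yx\right)\mathbf 1_{s>r},\nonumber\\
\phi_{r,m+1}(x,j)&=x^{j-1}\prod_{k=r+1}^m\Gamma(\nu_k+j),\nonumber\\
\phi_{0,s}(i,y)&=\begin{cases}w_i(y),&s=1,\\[2pt] \int_0^\infty w_i(t)\phi_{1,s}(t,y)\,dt,&s\geq2,\end{cases}\nonumber\\
a_{i,j}&=\prod_{k=2}^m\Gamma(\nu_k+j)\int_0^\infty w_i(t)t^{j-1}dt.\label{MatrixA}
\end{align}
\begin{thm}[Strahov \cite{Strahov}]\label{MainTheorem}
The matrix $A=(a_{i,j})_{i,j=1}^n$ is invertible. For every $l\geq1$ we have
$$
\varrho_l(z_1,\ldots,z_l)=\det\left[K_{n,m}(z_\alpha;z_\beta)\right]_{\alpha,\beta=1}^l,
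$$
where
$$
K_{n,m}(r,x;s,y)=-\phi_{r,s}(x,y)+\sum_{i,j=1}^n\phi_{r,m+1}(x,i)\left(A^{-1}\right)_{i,j}\phi_{0,s}(j,y).
$$
\end{thm}
In \cite{Strahov} this formula is specialized to three choices of $G_1$, for which contour integrals and hard edge limits are derived. We do not revisit those applications.

\section{One Ginibre factor and Schur polynomials}\label{SectionStep}
Fix an integer $\nu\geq0$ and put $N=n+\nu$. Let $G$ be an $N\times n$ complex Ginibre matrix with columns $v_1,\ldots,v_n$. Given $x\in\R_{>0}^n$, put $D=\diag(x)$, and let $y=(y_1,\ldots,y_n)$ be the eigenvalues of $D^{1/2}G^*GD^{1/2}$. Almost surely they are positive, and they are the nonzero eigenvalues of $GDG^*=\sum_jx_jv_jv_j^*$. For a symmetric function $F$ of $n$ variables and a function $h$ of one variable, set
$$
(PF)(x)=\E F(y),\qquad (Th)(a)=\int_0^\infty h(ta)\,t^\nu e^{-t}dt.
$$
The function $PF$ is symmetric, because the columns of $G$ are exchangeable. Our aim is to express $P$ through $T$.

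For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$ the Schur polynomial is
$$
s_\lambda(y)=\det\bigl[y_j^{\lambda_k+n-k}\bigr]_{k,j=1}^n\Big/\det\bigl[y_j^{n-k}\bigr]_{k,j=1}^n.
$$
We order partitions and monomials lexicographically. The definition shows that $s_\lambda$ is homogeneous with leading term $y^\lambda=\prod_ky_k^{\lambda_k}$, so the $s_\lambda$ form a basis of the symmetric polynomials. Expanding the Cauchy determinant $\det[(1-x_i'y_j)^{-1}]$ in powers of $x'$ gives the Cauchy identity \cite[Sec. I.4]{Macdonald},
$$
\prod_{i,j=1}^n(1-x_i'y_j)^{-1}=\sum_\lambda s_\lambda(x')s_\lambda(y).
$$

\begin{prop}\label{PropSchur}
We have $Ps_\lambda=c_\lambda s_\lambda$, where
$$
c_\lambda=\prod_{k=1}^n\frac{\Gamma(N-k+1+\lambda_k)}{\Gamma(N-k+1)}.
$$
\end{prop}
\begin{proof}
\textit{Triangularity.} Let $d_k$ be the squared distance from $v_k$ to the span of $v_1,\ldots,v_{k-1}$. Given these earlier columns, $d_k$ is the squared norm of a standard Gaussian vector in $\C^{N-k+1}$. So the $d_k$ are independent Gamma variables with shapes $N-k+1$, and $\E\prod_kd_k^{\lambda_k}=c_\lambda$.

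The elementary symmetric polynomial $e_k(y)$ is the sum of the principal minors of order $k$ of $D^{1/2}G^*GD^{1/2}$:
$$
e_k(y)=\sum_{|I|=k}\det\left[v_i^*v_j\right]_{i,j\in I}\prod_{i\in I}x_i.
$$
As a polynomial in $x$, it has leading term $(d_1x_1)\cdots(d_kx_k)$. The product $\prod_ke_k^{\mu_k-\mu_{k+1}}$, where $\mu_{n+1}=0$, has leading term $y^\mu$ as a polynomial in $y$. Hence $s_\lambda$ is a linear combination of such products with $\mu\leq\lambda$, in which $\mu=\lambda$ has coefficient $1$. It follows that $s_\lambda(y)$ is a polynomial in $x$ with leading term $\prod_k(d_kx_k)^{\lambda_k}$. Its coefficients are polynomials in Gaussian variables. Taking expectations gives
$$
Ps_\lambda=\sum_\mu C_{\lambda\mu}s_\mu,\qquad C_{\lambda\lambda}=c_\lambda,\qquad C_{\lambda\mu}=0\ \text{ for }\mu>\lambda.
$$

\textit{Symmetry.} Let $v_1',\ldots,v_n'$ be the columns of an independent copy of $G$. Diagonalize $GDG^*$. Given $G$, the variables
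$$
(v_i')^*GDG^*v_i'=\sum_jx_j|v_j^*v_i'|^2,\qquad i=1,\ldots,n,
$$
are then seen to be independent copies of $\sum_jy_j\xi_j$, where the $\xi_j$ are independent exponential variables with mean $1$. Since $\E\xi_j^p=p!$, we obtain, as formal power series in $x'$,
$$
\E\exp\Bigl(\sum_{i,j=1}^nx_i'x_j|v_j^*v_i'|^2\Bigr)
=\E\prod_{i,j=1}^n(1-x_i'y_j)^{-1}
=\sum_{\lambda,\mu}C_{\lambda\mu}s_\lambda(x')s_\mu(x).
$$
Interchanging the two Ginibre matrices shows that the left side is unchanged under $x\leftrightarrow x'$. So $C_{\lambda\mu}=C_{\mu\lambda}$, and the triangular matrix $C$ is diagonal.
\end{proof}

Let $T^{\otimes n}$ denote $T$ applied in each of $n$ variables. By multilinearity,
\begin{equation}\label{Tensor}
T^{\otimes n}\det\left[h_i(x_j)\right]=\det\left[(Th_i)(x_j)\right].
\end{equation}
\begin{prop}\label{PropStep}
Put $\gamma=\prod_{k=1}^n\Gamma(N-k+1)$. For every bounded symmetric Borel function $F$,
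\begin{equation}\label{Intertwining}
\triangle\cdot PF=\gamma^{-1}\,T^{\otimes n}(\triangle\cdot F).
\end{equation}
\end{prop}
\begin{proof}
The operator $T$ multiplies $a^p$ by $\Gamma(\nu+p+1)$. By (\ref{Tensor}), $T^{\otimes n}$ multiplies $\triangle\cdot s_\lambda=\pm\det[x_j^{\lambda_k+n-k}]$ by $\gamma c_\lambda$. So Proposition \ref{PropSchur} gives (\ref{Intertwining}) for all symmetric polynomials $F$.

Fix $x$. The difference of the two sides of (\ref{Intertwining}) is $\int F\,d\omega$ for a finite signed measure $\omega$ on $\R_{>0}^n$, which we may take to be invariant under permutations. Then all moments of $\omega$ vanish. Moreover, $\int e^{\varepsilon\sum_jy_j}d|\omega|<\infty$ for $0<\varepsilon<1/\max_jx_j$. For the left side this holds because $\sum_jy_j=\sum_jx_j\|v_j\|^2$, and for the right side because of the factor $e^{-t}$ in $T$. Hence $\int e^{\theta\cdot y}d\omega$ is holomorphic in the region $\max_j\re\theta_j<\varepsilon$, and its Taylor series at the origin is zero. It vanishes identically, so $\omega=0$.
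\end{proof}

\section{Proof of Theorem \ref{MainTheorem}}\label{SectionProof}
Write $P_k$, $T_k$ for the operators of Section \ref{SectionStep} with $\nu=\nu_k$, and put $p_j(x)=x^{j-1}$. Fix a bounded Borel function $g$ on $\X$, and let $g_k$ denote multiplication by $g(k,\cdot)$. Define the $n\times n$ matrix $A(g)$ by
\begin{equation}\label{Ag}
A(g)_{i,j}=\int_0^\infty w_i(x)\bigl[(1+g_1)T_2(1+g_2)\cdots T_m(1+g_m)p_j\bigr](x)\,dx.
\end{equation}
Since $T_kp_j=\Gamma(\nu_k+j)p_j$, we have $A(0)=A$. Each $T_k$ has a positive kernel and preserves the class of functions bounded by a multiple of $(1+x)^{n-1}$. Together with (\ref{Integrable}), this makes all the integrals below absolutely convergent.

\begin{prop}\label{PropFunctional}
We have $\det A\neq0$, and the left side of (\ref{Correlation}) equals $\det A(g)/\det A$.
\end{prop}
\begin{proof}
Condition on $G_1,\ldots,G_{k-1}$, and write $X(k-1)=VD^{1/2}U^*$ with $D=\diag(x^{k-1})$, $V^*V=I_n$, and $U$ unitary. Then $G=G_kV$ is an $N_k\times n$ Ginibre matrix, and $X(k)^*X(k)=UD^{1/2}G^*GD^{1/2}U^*$. Thus the conditional expectation of $F(x^k)$ is $(P_kF)(x^{k-1})$.

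Put $M_k(x)=\prod_j(1+g(k,x_j))$. By successive conditioning, the left side of (\ref{Correlation}) is $\E F(x^1)$, where $F=M_1P_2M_2\cdots P_mM_m$. Apply (\ref{Intertwining}) $m-1$ times, and then (\ref{Tensor}):
$$
\triangle\cdot F=\const\cdot M_1T_2^{\otimes n}M_2\cdots T_m^{\otimes n}(M_m\triangle)=\const\cdot\det\left[h_j(x_i)\right]_{i,j=1}^n.
$$
Here $h_j$ is the function in square brackets in (\ref{Ag}). The density (\ref{Initial}) supplies exactly the factor $\triangle$. By the Andr\'eief identity,
$$
\int\det[w_i(x_j)]\det[h_i(x_j)]\,dx=n!\det\Bigl[\int w_ih_j\Bigr],
$$
we get $\E F(x^1)=\const\cdot\det A(g)$. The constant does not depend on $g$, and the choice $g=0$ gives $1=\const\cdot\det A$.
\end{proof}

We now expand $A(g)$ in powers of $g$. For $r<s$, the image of the measure $\prod_{k=r+1}^st_k^{\nu_k}e^{-t_k}dt_k$ under the map $t\mapsto t_{r+1}\cdots t_s$ has Mellin transform $\prod_{k=r+1}^s\Gamma(\nu_k+u)$. Mellin inversion identifies its density with (\ref{Meijer}), so
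$$
(T_{r+1}\cdots T_sh)(x)=\int_0^\infty\phi_{r,s}(x,y)h(y)\,dy.
$$
Also, by the definitions,
$$
\int_0^\infty w_i\cdot(T_2\cdots T_sh)\,dx=\int_0^\infty\phi_{0,s}(i,y)h(y)\,dy,\qquad
T_{r+1}\cdots T_mp_j=\phi_{r,m+1}(\cdot,j).
$$
For $z=(r,x)$ and $z'=(s,y)$ abbreviate
$$
\psi_i(z)=\phi_{0,r}(i,x),\qquad\phi(z,z')=\phi_{r,s}(x,y),\qquad\chi_j(z)=\phi_{r,m+1}(x,j).
$$
Multiplying out the factors $1+g_k$ in (\ref{Ag}) gives $A(g)=\sum_{q\geq0}A^{(q)}$, where $A^{(0)}=A$ and, for $q\geq1$,
\begin{equation}\label{Chain}
A^{(q)}_{i,j}=\int_{\X^q}\psi_i(z_1)\phi(z_1,z_2)\cdots\phi(z_{q-1},z_q)\chi_j(z_q)\prod_{\alpha=1}^qg(z_\alpha)\,dz_\alpha.
\end{equation}
The times of $z_1,\ldots,z_q$ increase automatically, because $\phi_{r,s}=0$ for $r\geq s$.

\begin{prop}\label{PropBorder}
For $l\geq1$, the part of $\det A(g)$ of degree $l$ in $g$ is
\begin{equation}\label{Border}
\frac1{l!}\int_{\X^l}\det\begin{pmatrix}[a_{i,j}]&[\psi_i(z_\beta)]\\[2pt]-[\chi_j(z_\alpha)]&-[\phi(z_\alpha,z_\beta)]\end{pmatrix}\prod_{\alpha=1}^lg(z_\alpha)\,dz_\alpha,
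\end{equation}
where $1\leq i,j\leq n$ and $1\leq\alpha,\beta\leq l$.
\end{prop}
\begin{proof}
Expand the determinant over permutations $\pi$ of its $n+l$ indices, and call the last $l$ indices marked. Time increases strictly across every nonzero factor $\phi(z_\alpha,z_\beta)$. So $\pi$ contributes nothing if one of its cycles consists of marked indices only.

Any other $\pi$ arises in exactly one way from a permutation $\sigma$ of $\{1,\ldots,n\}$, by inserting into each arrow $i\to\sigma(i)$ an ordered list of $q_i\geq0$ marked indices, with $q_1+\cdots+q_n=l$. Since $\pi$ and $\sigma$ have the same number of cycles, $\sgn\pi=(-1)^l\sgn\sigma$. This factor $(-1)^l$ cancels the minus signs of the $l$ marked rows. By (\ref{Chain}), the term of $\pi$ therefore integrates to $\sgn\sigma\prod_iA^{(q_i)}_{i,\sigma(i)}$. Given $\sigma$ and $q_1,\ldots,q_n$, the lists can be filled in $l!$ ways. Hence (\ref{Border}) equals
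$$
\sum_\sigma\sgn\sigma\sum_{q_1+\cdots+q_n=l}\ \prod_{i=1}^nA^{(q_i)}_{i,\sigma(i)},
$$
which is the part of degree $l$ of $\det\sum_qA^{(q)}$.
\end{proof}

Finally, the Schur complement of the block $A$ in (\ref{Border}) has entries
$$
-\phi(z_\alpha,z_\beta)+\sum_{i,j=1}^n\chi_i(z_\alpha)\left(A^{-1}\right)_{i,j}\psi_j(z_\beta)=K_{n,m}(z_\alpha;z_\beta).
$$
So the determinant in (\ref{Border}) is $\det A\cdot\det[K_{n,m}(z_\alpha;z_\beta)]_{\alpha,\beta=1}^l$. By Propositions \ref{PropFunctional} and \ref{PropBorder}, identity (\ref{Correlation}) holds with the symmetric functions $\varrho_l=\det[K_{n,m}(z_\alpha;z_\beta)]_{\alpha,\beta=1}^l$, as the theorem asserts. \qed

\end{document}
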